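# Weakly unramified extensions of valuation rings via the Hilbert basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moret-Bailly gave a criterion for a local algebra over a valuation ring to be a valuation ring with the same value group. His proof uses henselization and the Raynaud–Gruson structure theory of flat modules. We prove the criterion in full generality by diagonalizing a matrix and applying the Hilbert basis theorem over the residue field.

## 1. Introduction

Rings are commutative with 1. Throughout, $V$ is a valuation ring of arbitrary rank, with maximal ideal $\mathfrak m$. A *weakly unramified extension* of $V$ is a valuation ring that dominates $V$ and has the same value group. An algebra is *essentially of finite type* if it is a localization of a finitely generated algebra.

**Theorem** (Moret-Bailly [MB, Théorème 4.1]). *Let $W$ be a local $V$-algebra with maximal ideal $\mathfrak n$. Assume that*

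1. *$\mathfrak n=\mathfrak mW$;*
2. *$W$ is the colimit of a filtered system $(W_i)$ of flat $V$-algebras essentially of finite type, with flat transition maps.*

*Then $W$ is a weakly unramified extension of $V$.*

The theorem is used, for example, in the study of torsors over Prüfer bases [GL, Lemma 3.1.1].

### Previous proofs

The proof in [MB] first henselizes $V$, using descent and the fact that the henselization is a weakly unramified extension. It then reduces to an algebra that is free as a $V$-module. This takes three results:

- Nagata's finite presentation theorem [Na];
- the local projectivity theorem of Raynaud and Gruson [RG, I, 3.3.13];
- Kaplansky's theorem that projective modules over a local ring are free [Ka].

Finally, it constructs a Gauss valuation on the free algebra.

There are three related approaches.

- An argument of Knaf [MB, §4.2] shows that $W$ is a valuation ring, using coherence and weak dimension. It does not determine the value group.
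- The Stacks Project [St, Tag 0ASX] proves an existence theorem for content ideals, from which the theorem follows as in §4 below. That result also rests on henselization and Raynaud–Gruson theory.
- One can trade Raynaud–Gruson theory for Zariski's main theorem. After adjoining a lift of a residual transcendence basis and henselizing, one reaches the module-finite case [GR, Lemma 6.1.13]. For related uses of Zariski's main theorem, see [Ly, §3.2] and [Da, Remark 5.1].

### What is new

The contribution is a direct, elementary proof of the following statement, and hence of the theorem.

**Proposition.** *Let $B$ be a local $V$-algebra, essentially of finite type and torsion-free over $V$, with $\mathfrak mB\ne B$. Then every nonzero $w\in B$ can be written*
$$w=au,\qquad a\in V,\quad u\in B\smallsetminus\mathfrak mB.$$

The statement itself is a case of [St, Tag 0ASX]. To my knowledge the proof is new. It never changes the base ring, and it uses none of the results cited above. Apart from formal properties of flatness, the whole proof of the theorem quotes only two facts:

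- a finitely generated algebra over a field is Noetherian;
- a flat local homomorphism $B\to W$ of local rings is faithfully flat, so $B/I\to W/IW$ is injective for every ideal $I$.

Two ingredients are borrowed. Passing to a graded algebra with finite free components and Noetherian reduction is the device used in the Stacks Project's proof of Nagata's theorem [St, Tag 053E]. The treatment of the colimit in §4 follows [MB].

## 2. Linear algebra

Among finitely many elements of $V$, one divides all the others. Hence, for any $V$-module $E$, every element of $\mathfrak mE$ has the form $bz$ with $b\in\mathfrak m$ and $z\in E$.

The following lemma is the usual Smith normal form.

**Lemma.** *Let $\varphi\colon E\to E'$ be a linear map of finitely generated torsion-free $V$-modules. There are a basis $e_1,\dots,e_r$ of $E$ and elements $d_1,\dots,d_r\in V$ such that, for all $a,c_1,\dots,c_r\in V$,*
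$$\varphi\Big(\sum c_ie_i\Big)\in aE'\iff a\mid c_id_i\ \text{ for all } i.$$

*Proof.* A generating set of minimal size of $E$ or $E'$ is a basis. Indeed, in a nontrivial relation we could cancel a coefficient dividing all the others, and so eliminate a generator.

Thus $\varphi$ is given by a matrix. Move an entry dividing all the others to the top left corner, use it to clear its row and column, and repeat on the remaining block. This gives bases in which $\varphi(e_i)=d_ie_i'$ for $i\le t$ and $\varphi(e_i)=0$ for $i>t$. Put $d_i=0$ for $i>t$. ∎

## 3. Proof of the proposition

Call an element of a subset of $V$ *greatest* if it is a multiple of every element of that subset. Put
$$D=\{a\in V: w\in aB\},$$
and note that $0\notin D$.

It suffices to show that $D$ has a greatest element $a$. For then write $w=au$. If $u=bz$ with $b\in\mathfrak m$ and $z\in B$, then $ab\in D$, so $ab\mid a$. This is impossible, since $a\neq0$ and $b$ is not a unit.

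Choose $x_1,\dots,x_k\in B$, with $x_1=w$, such that every element of $B$ has the form $y/s$ with $y,s\in V[x_1,\dots,x_k]$ and $s\in B^\times$. Let $M_n\subset B$ be the $V$-span of the monomials of degree at most $n$ in the $x_j$. The modules $M_n$ are finitely generated and torsion-free, and $M_iM_j\subset M_{i+j}$. Put
$$D_n=\{a\in V:\ sw\in aM_{n+1}\text{ for some } s\in M_n\cap B^\times\}.$$
Then $1\in D_0\subset D_1\subset\cdots$, and clearing denominators gives $D=\bigcup_n D_n$.

**Step 1. Each $D_n$ has a greatest element $a_n$.**

Apply the lemma to multiplication by $w$, as a map $M_n\to M_{n+1}$. If $e_i\in B^\times$, then $d_i\in D_n$, because $e_iw\in d_iM_{n+1}$.

Now let $a\in D_n$, and choose a unit $s=\sum c_ie_i$ with $sw\in aM_{n+1}$. Since $B$ is local, some term $c_ie_i$ is a unit. For this index, $e_i\in B^\times$, and $c_i\in V^\times$ because $\mathfrak mB\neq B$. The lemma gives $a\mid c_id_i$, so $a\mid d_i$.

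We may therefore take for $a_n$ a greatest element of the finite nonempty set $\{d_i: e_i\in B^\times\}$.

**Step 2. The chain $a_0\mid a_1\mid a_2\mid\cdots$ is eventually constant up to units.**

For each $n$, write
$$s_nw=a_ny_n,\qquad s_n\in M_n\cap B^\times,\quad y_n\in M_{n+1}.$$
The graded ring
$$G=\bigoplus_{n\ge0}M_n/\mathfrak mM_n$$
is generated over the field $V/\mathfrak m$ by the classes of $1,x_1,\dots,x_k$ in degree one. So it is Noetherian.

Let $\bar y_n$ be the class of $y_n$ in degree $n+1$. For all large $n$, the element $\bar y_n$ lies in the ideal $(\bar y_0,\dots,\bar y_{n-1})$. Fix such an $n$. Taking components of degree $n+1$ and lifting them, we get
$$y_n-\sum_{i<n}r_iy_i=bz,\qquad r_i\in M_{n-i},\quad b\in\mathfrak m,\quad z\in M_{n+1}.$$

Suppose that $a_n/a_{n-1}$ is not a unit of $V$. Then $a_n/a_i\in\mathfrak m$ for all $i<n$. The element
$$s=s_n-\sum_{i<n}\frac{a_n}{a_i}\,r_is_i$$
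lies in $M_n$. It is congruent to the unit $s_n$ modulo the proper ideal $\mathfrak mB$, so it is a unit of the local ring $B$. Moreover,
$$sw=a_n\Big(y_n-\sum_{i<n}r_iy_i\Big)=a_nb\,z.$$
Thus $a_nb\in D_n$, and so $a_nb\mid a_n$. This is impossible, since $a_n\ne0$ and $b\in\mathfrak m$. Step 2 follows.

For large $N$, the element $a_N$ is therefore a multiple of every $a_n$. It is then a greatest element of $D$. ∎

## 4. Proof of the theorem

The ring $W$ is nonzero, and it is flat over $V$ as a filtered colimit of flat $V$-modules. So $V\to W$ is injective, and it is local by hypothesis 1. We claim that
$$\text{every nonzero } w\in W \text{ has the form } au \text{ with } a\in V\smallsetminus\{0\},\ u\in W^\times. \tag{$*$}$$

Choose $i$ such that $w$ comes from $W_i$, and let $B$ be the localization of $W_i$ at the inverse image of $\mathfrak n$. Then $B$ satisfies the hypotheses of the proposition. So a preimage of $w$ in $B$ can be written $au'$ with $a\in V\smallsetminus\{0\}$ and $u'\notin\mathfrak mB$.

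Since the transition maps are flat, $W=\varinjlim_{j\ge i}W_j$ is flat over $W_i$. Hence $B\to W$ is flat and local, and $B/\mathfrak mB\to W/\mathfrak mW$ is injective. The image $u$ of $u'$ therefore lies outside $\mathfrak mW=\mathfrak n$, so it is a unit. This proves $(*)$.

By $(*)$, the ring $W$ is a domain, and of any two of its elements one divides the other, since both properties hold in $V$. So $W$ is a valuation ring dominating $V$.

Let $K\subset L$ be the fraction fields of $V$ and $W$. The map of value groups
$$K^\times/V^\times\longrightarrow L^\times/W^\times$$
is injective because $W$ dominates $V$, and it is surjective by $(*)$. ∎

## 5. Two by-products

These remarks are not needed for the theorem.

**Henselization.** The henselization and the strict henselization of $V$ are filtered colimits of étale $V$-algebras, and their maximal ideals are generated by $\mathfrak m$. Maps between étale $V$-algebras are flat. The theorem therefore shows that both rings are weakly unramified extensions of $V$. For the henselization, this classical fact was an input in [MB]. Here it is a consequence.

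**Modules.** The argument of §3 also gives the full statement of [St, Tag 0ASX]:

> Let $B$ be a local $V$-algebra essentially of finite type with $\mathfrak mB\ne B$. Let $N$ be a finite $B$-module that is torsion-free over $V$, and let $w\in N$. Then there is a smallest ideal $I\subset V$ with $w\in IN$, and it is principal.

We may assume $w\neq0$. Replacing $B$ by $B/\operatorname{Ann}_B N$, we may also assume that $B$ is torsion-free over $V$. Define $M_n$ and $G$ as in §3, without the condition $x_1=w$. Let $N_0$ be the $V$-span of a finite set of $B$-generators of $N$ containing $w$, and put $N_n=M_nN_0$.

Now run Steps 1 and 2 with $N_n$ in place of the target module $M_{n+1}$. The class $\bar y_n$ lies in degree $n$ of the graded $G$-module $\bigoplus_n N_n/\mathfrak mN_n$. This module is finitely generated, hence Noetherian, which is all that Step 2 needs. So $\{a\in V:w\in aN\}$ has a greatest element $a$.

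If $w\in IN$, then $w\in bN$ for some $b\in I$. Then $b\mid a$, so $a\in I$. Hence $aV$ is the required ideal.

## References

- **[Da]** R. Datta, *Essential finite generation of extensions of valuation rings*, arXiv:2101.08337.
- **[GL]** N. Guo and F. Liu, *Purity and quasi-split torsors over Prüfer bases*, arXiv:2301.13206.
- **[GR]** O. Gabber and L. Ramero, *Almost Ring Theory*, Lecture Notes in Math. 1800, Springer, 2003.
- **[Ka]** I. Kaplansky, *Projective modules*, Ann. of Math. 68 (1958), 372–377.
- **[Ly]** S. Lyu, *Regular rings over valuation rings*, arXiv:2603.29104.
- **[MB]** L. Moret-Bailly, *Une construction d'extensions faiblement non ramifiées d'un anneau de valuation*, Rend. Sem. Mat. Univ. Padova (2022), doi:10.4171/rsmup/94.
- **[Na]** M. Nagata, *Finitely generated rings over a valuation ring*, J. Math. Kyoto Univ. 5 (1966), 163–169.
- **[RG]** M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.
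- **[St]** The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.
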